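\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp criteria for the recurrence of Rademacher random walks with non-decreasing integer steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Rademacher random walk adds up deterministic step sizes $a_1,a_2,\dots$ with independent random signs. We study the case of unbounded, non-decreasing integer step sizes. Suppose that the $k$th smallest step size is used $L_k$ times, after which the walk has standard deviation $\sigma_k$. If consecutive values of the step size have bounded greatest common divisor, or if the values have positive lower density, we prove that the walk is transient if and only if $\sum_k\sqrt{L_k}/\sigma_k<\infty$. With no arithmetic hypothesis, we give a growth condition for transience, answering a question of Bhattacharya, Crane and Johnston. In particular, the bounds $(\log n)^\beta\le a_n\le\exp(n^\gamma)$ force transience if and only if $\beta>1$ and $\gamma\le1/2$. No lower bound forces it alone. The proofs rest on a Littlewood--Offord inequality that is sharp up to an absolute constant for every pattern of repetitions among the coefficients, and that extends the asymptotic form of Stanley's theorem on the Erd\H{o}s--Moser problem to multisets.
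\end{abstract}

\section{Introduction}

Let $\epsilon_1,\epsilon_2,\dots$ be independent random variables, each uniform on $\{-1,1\}$. Given a deterministic sequence $(a_n)_{n\ge1}$ of positive step sizes, its \emph{Rademacher random walk} is
\[X_n=\epsilon_1a_1+\dots+\epsilon_na_n.\]
By Kolmogorov's zero--one law, either $|X_n|\to\infty$ almost surely or $\liminf|X_n|<\infty$ almost surely. As in \cite{BCJ}, the walk is called \emph{transient} in the first case and \emph{weakly recurrent} in the second. Changing finitely many step sizes does not affect which case holds.

The problem of telling the two cases apart was taken up by Bhattacharya and Volkov \cite{BV} and then by Bhattacharya, Crane and Johnston \cite{BCJ}. The following results are known.
\begin{itemize}
\item The walk is weakly recurrent if $(a_n)$ is bounded \cite{BCJ}, and if $a_n=\lfloor c(\log n)^\beta\rfloor$ with $c>0$ and $0<\beta\le1$ \cite{BV}.
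\item It is transient if the $a_n$ are distinct integers or $a_n=\lfloor n^\alpha\rfloor$ with $\alpha>0$ \cite{BV}, and if $a_n=\lfloor(\log n)^\beta\rfloor$ with $\beta>1$ \cite{BCJ}.
\item It is transient for every real sequence with $a_n=n^{\alpha+o(1)}$ and $\alpha>1/2$, and this fails for $\alpha=1/2$ \cite{BCJ}. Volkov \cite{V} has since given a short proof of transience for regular sequences.
\end{itemize}
The two results on powers of the logarithm come from sufficient conditions on how often each step size is repeated, and these conditions do not meet. It is also shown in \cite{BCJ} that the step sizes of a weakly recurrent walk can grow arbitrarily fast. One construction there uses integers and another is increasing, but neither has both properties. Among sequences with both, the fastest weakly recurrent examples known had logarithmic growth. This leads to the following problem, whose second part is raised in \cite{BCJ}.

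\begin{problem}\label{prob}
Which non-decreasing integer sequences give a transient walk? Is there a general sufficient condition that involves only the growth of the sequence?
\end{problem}

We call an unbounded non-decreasing sequence of positive integers a \emph{staircase}. Its distinct values are denoted by $s_1<s_2<\cdots$, and $L_k\ge1$ is the number of times that $s_k$ occurs. These $L_k$ steps form the $k$th \emph{block}. Put
\[N_k=\sum_{i=1}^kL_i,\qquad\sigma_k^2=\sum_{i=1}^kL_is_i^2,\]
so that the $k$th block ends at time $N_k$, when the walk has variance $\sigma_k^2$. Our first result answers the first part of Problem~\ref{prob} when the values do not share large divisors. The block lengths are arbitrary.

\begin{restatable}{theorem}{criterion}\label{thm:criterion}
Let $(a_n)$ be a staircase that satisfies at least one of the following:
\begin{enumerate}
\item[(a)] for some fixed $m$, the numbers $\gcd(s_k,s_{k+1},\dots,s_{k+m})$ are bounded;
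\item[(b)] $s_k=O(k)$.
\end{enumerate}
Then its Rademacher random walk is weakly recurrent if and only if
\[\sum_{k=1}^\infty\frac{\sqrt{L_k}}{\sigma_k}=\infty.\]
\end{restatable}

The theorem covers, for example, every staircase with bounded increments and every staircase of primes. If the arithmetic hypothesis is dropped, both implications fail (Remark~\ref{rem:fail}). For regularly growing sequences the transition lies a little above the logarithm.

\begin{restatable}{corollary}{loglog}\label{cor:loglog}
Let $\alpha>0$ and $\beta\ge0$, and suppose that for all large $n$,
\[a_n=\lfloor\log n\,(\log\log n)^\alpha(\log\log\log n)^\beta\rfloor.\]
Then the walk is weakly recurrent if and only if $\alpha<2$, or $\alpha=2$ and $\beta\le2$.
\end{restatable}

We turn to the second part of Problem~\ref{prob}, where no arithmetic hypothesis is allowed. Corollary~\ref{cor:loglog} suggests that every staircase that grows fast enough is transient. This is false.

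\begin{restatable}{theorem}{fast}\label{thm:fast}
For every non-decreasing $f:\mathbb N\to\mathbb R$ there is a staircase with $a_n\ge f(n)$ for all $n$ whose walk almost surely visits every integer infinitely often. For every $\beta>0$ and $\gamma>1/2$ there is a staircase whose walk has the same property and which satisfies $(\log n)^\beta\le a_n\le\exp(n^\gamma)$ for all large $n$.
\end{restatable}

These staircases make an enormous jump and then grow only logarithmically for a very long time. To exclude them, it is enough to compare $a_n$ with one much earlier term.

\begin{restatable}{theorem}{growth}\label{thm:growth}
Let $\eps,\lambda>0$ and put $m(n)=\lceil\lambda(\log\log n)^2\rceil$. If a staircase satisfies
\[\frac{a_n}{a_{m(n)}}\ge\log n\,(\log\log n)^{2+\eps}\]
for all large $n$, then its Rademacher random walk is transient.
\end{restatable}

For instance, taking $\lambda=1/4$ shows that every staircase with $n^\alpha\le a_n\le\exp(\exp(\sqrt n))$ for some $\alpha>0$ and all large $n$ is transient. Combining the results above, we obtain a complete answer for a natural scale of growth conditions.

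\begin{corollary}\label{cor:window}
Let $\beta,\gamma>0$. The condition
\[(\log n)^\beta\le a_n\le\exp(n^\gamma)\quad\text{for all large }n\]
implies transience for all staircases if and only if $\beta>1$ and $\gamma\le1/2$.
\end{corollary}

\begin{proof}
Let $\beta>1$ and $\gamma\le1/2$, and choose $\lambda>0$ with $\sqrt\lambda<\beta-1$. Then $a_{m(n)}\le e(\log n)^{\sqrt\lambda}$ for large $n$, so Theorem~\ref{thm:growth} applies. If $\beta\le1$, the sequence $\lfloor\log n\log\log n\rfloor$ is a counterexample by Corollary~\ref{cor:loglog}. If $\gamma>1/2$, Theorem~\ref{thm:fast} provides one.
\end{proof}

Both powers of $\log\log n$ in Theorem~\ref{thm:growth} are optimal. The weakly recurrent sequence with $\alpha=\beta=2$ in Corollary~\ref{cor:loglog} has $a_{m(n)}=(\log\log\log n)^{1+o(1)}$, so it satisfies the hypothesis with $\eps=0$. If $m(n)$ were replaced by $\lceil(\log\log n)^p\rceil$ with $0<p<2$, then Theorem~\ref{thm:fast} with $\beta=2$ and $1/2<\gamma<1/p$ would give a counterexample.

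Our main tool is an anti-concentration inequality. Write $Q(S)=\sup_x\PP(S=x)$, and let $S=\sum_{i=1}^n\epsilon_ib_i$ with all $b_i>0$. Erd\H{o}s \cite{E} proved that $Q(S)$ is largest when the $b_i$ are equal, so that $Q(S)=O(n^{-1/2})$. For distinct $b_i$, S\'ark\"ozy and Szemer\'edi \cite{SS} proved that $Q(S)=O(n^{-3/2})$, and Stanley \cite{St} showed that the maximum is attained at $b_i=i$, where it is asymptotic to $\sqrt{6/\pi}\,n^{-3/2}$. We need a sharp bound for everything between these two extremes. Define the \emph{rank} $r_i$ of $b_i$ to be the number of distinct values in the list $b_1,\dots,b_n$ that are at most $b_i$.

\begin{restatable}{theorem}{ranks}\label{thm:ranks}
Let $b_1,\dots,b_n$ be positive real numbers with ranks $r_1,\dots,r_n$. Put $V=\sum_ir_i^2$ and $S=\sum_i\epsilon_ib_i$. Then
\[Q(S)\le\frac C{\sqrt V}\]
for an absolute constant $C$. Moreover, uniformly as $V/n\to\infty$,
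\[Q(S)\le(1+o(1))\sqrt{\frac2{\pi V}}.\]
When $b_i=r_i$ for all $i$, the first bound is attained up to an absolute constant and the second is attained asymptotically.
\end{restatable}

Thus replacing each coefficient by its rank essentially maximises the concentration. The order of the multiplicities matters. If the $k$th smallest value occurs $2^k$ times, the theorem gives $O(1/(\sqrt n\log n))$, whereas with the same multiplicities in reverse order Erd\H{o}s' bound has the correct order. The condition $V/n\to\infty$ cannot be weakened to $n\to\infty$, since the list $(1,2,3,3,\dots,3)$ has $Q(S)\sim\frac32\sqrt{2/(\pi V)}$.

Theorem~\ref{thm:ranks} has a counterpart for walks: among all staircases with given block lengths, the one with values $1,2,3,\dots$ is the most recurrent.

\begin{restatable}{corollary}{lengths}\label{cor:lengths}
Let $(L_k)$ be a sequence of positive integers and put $V_k=\sum_{i\le k}i^2L_i$. The following are equivalent:
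\begin{enumerate}
\item[(i)] $\sum_k\sqrt{L_k/V_k}<\infty$;
\item[(ii)] every staircase with block lengths $(L_k)$ gives a transient walk;
\item[(iii)] the staircase with block lengths $(L_k)$ and values $s_k=k$ gives a transient walk.
\end{enumerate}
\end{restatable}

In \S\ref{sec:tools} we collect the standard estimates that we use, and in \S\ref{sec:ranks} we prove Theorem~\ref{thm:ranks}. In \S\ref{sec:divisors} we show how the point probabilities of a Rademacher sum are controlled by common divisors of its coefficients. Theorem~\ref{thm:criterion} and Corollaries~\ref{cor:loglog} and~\ref{cor:lengths} are proved in \S\ref{sec:criterion}, and Theorem~\ref{thm:growth} in \S\ref{sec:growth}. The construction for Theorem~\ref{thm:fast} is in \S\ref{sec:fast}.

\section{Anti-concentration and hitting probabilities}\label{sec:tools}

The letters $c$ and $C$ denote positive constants that may change from line to line. They are absolute, except in \S\ref{sec:criterion} and \S\ref{sec:growth}, where they may depend on the staircase and the fixed parameters. We write $\|x\|$ for the distance from $x$ to $\ZZ$, $|A|$ for the Lebesgue measure of a set $A\subseteq\TT=\mathbb R/\ZZ$, and $\#A$ for the size of a finite set.

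Until the end of \S\ref{sec:divisors}, $(b_1,\dots,b_n)$ is a list of positive integers unless stated otherwise. Put $s=\max_ib_i$, $\sigma^2=\sum_ib_i^2$ and $S=\sum_i\epsilon_ib_i$, and define
\[\varphi(\theta)=\EE e^{i\pi\theta S}=\prod_{j=1}^n\cos(\pi b_j\theta),\qquad\psi(\theta)=\sum_{j=1}^n\|b_j\theta\|^2.\]
Fourier inversion and the inequality $|\cos\pi x|\le e^{-\pi^2\|x\|^2/2}$ give
\begin{equation}\label{eq:fourier}
Q(S)\le\int_\TT|\varphi|,\qquad|\varphi|\le e^{-\pi^2\psi/2}\le e^{-4\psi}.
\end{equation}
Following Hal\'asz \cite{H}, we study the level sets
\[\Lambda_t=\{\theta\in\TT:\psi(\theta)\le t\}\]
by means of Parseval's identity and the triangle inequality
\begin{equation}\label{eq:triangle}
\sqrt{\psi(\theta\pm\theta')}\le\sqrt{\psi(\theta)}+\sqrt{\psi(\theta')}.
\end{equation}

\begin{lemma}\label{lem:arc}
If $I$ is an interval of length at most $1/(2s)$, then $\int_Ie^{-\psi}\le2/\sigma$.
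\end{lemma}

\begin{proof}
For $\theta,\theta'\in I\cap\Lambda_t$ we have $\sigma|\theta-\theta'|=\sqrt{\psi(\theta-\theta')}\le2\sqrt t$. Hence
\[\int_Ie^{-\psi}=\int_0^\infty e^{-t}|I\cap\Lambda_t|\dd t\le\frac2\sigma\int_0^\infty e^{-t}\sqrt t\dd t\le\frac2\sigma.\qedhere\]
\end{proof}

For $0<\delta\le1/10$ put $\kappa(\delta)=(1-2\pi^2\delta^2)^{-2}$. Then $\kappa(\delta)\le2$, and $\kappa(\delta)\to1$ as $\delta\to0$.

\begin{lemma}\label{lem:parseval}
Let $v_1<\dots<v_r=v$ be positive integers and let $0<\delta\le1/10$. The set of $\theta\in\TT$ with $\sum_{l=1}^r\|v_l\theta\|^2\le\delta^2r$ has measure at most $\kappa(\delta)/r$, and it contains at most $\kappa(\delta)v/r$ of the points $j/v$ with $0\le j<v$.
\end{lemma}

\begin{proof}
Since $1-\cos2\pi x\le2\pi^2\|x\|^2$, the function $|\sum_le^{2\pi iv_l\theta}|^2$ is at least $r^2/\kappa(\delta)$ on this set. Its mean over $\TT$ is $r$. Its mean over the points $j/v$ is also $r$, because the $v_l$ are distinct modulo $v$. Now apply Markov's inequality.
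\end{proof}

We will use two standard bounds for the simple random walk:
\begin{equation}\label{eq:srw}
\frac c{\sqrt m}\le\PP(\epsilon_1+\dots+\epsilon_m=z)\le\frac1{\sqrt m}.
\end{equation}
The upper bound always holds, and the lower bound holds if $m\ge4$, $|z|\le2\sqrt m$ and $z\equiv m\pmod2$. The next lemma converts point probabilities into the probability of a visit during a block.

\begin{lemma}\label{lem:hit}
Suppose that the last $L$ terms of the list equal $s$, and write $S_m=\sum_{i\le m}\epsilon_ib_i$. For $x\in\ZZ$ let $E$ be the event that $S_m=x$ for some $m$ with $n-L<m\le n$. Then
\[\frac1{3\sqrt L}\sum_{n-L<m\le n}\PP(S_m=x)\le\PP(E)\le7\sqrt L\,Q(S).\]
\end{lemma}

\begin{proof}
Condition on $E$ and on the time of the first such visit. By \eqref{eq:srw}, the expected number of visits is at most $1+\sum_{1\le i<L}i^{-1/2}\le3\sqrt L$, which gives the lower bound. By Chebyshev's inequality, with conditional probability at least $3/4$ we have $S=x+js$ for an integer $j$ with $|j|\le2\sqrt L$. Hence $\frac34\PP(E)\le(4\sqrt L+1)Q(S)$.
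\end{proof}

Finally, we quote two classical theorems.

\begin{theorem}[Kneser; see {\cite[Chapter 6]{Gr}}]\label{thm:kneser}
Let $A$ be a finite non-empty subset of an abelian group, let $\ell A$ be its $\ell$-fold sumset, and let $H=\{g:g+\ell A=\ell A\}$. Then
\[\#(\ell A)\ge\ell\,\#(A+H)-(\ell-1)\,\#H.\]
\end{theorem}

\begin{theorem}[Kochen and Stone \cite{KS}]\label{thm:KS}
Let $E_1,E_2,\dots$ be events with $\sum_k\PP(E_k)=\infty$. If $\sum_{j,k\le n}\PP(E_j\cap E_k)\le C(\sum_{k\le n}\PP(E_k))^2$ for all large $n$, then with probability at least $1/C$ infinitely many of the $E_k$ occur.
\end{theorem}

\section{Anti-concentration of Rademacher sums with repeated step sizes}\label{sec:ranks}

The goal of this section is the following theorem from the introduction.

\ranks*

Related results include Nguyen's stability theorem for the Erd\H{o}s--Moser problem \cite{N}, a bound of order $(\log k)/k$ for sums of $k$ distinct terms modulo a larger integer \cite[Lemma 1]{BV2}, and the bounds of Hunter, Pohoata and Zhu \cite{HPZ} for randomly permuted sums, which also depend on a multiplicity profile.

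Here is the idea of the proof. A coefficient $b$ of rank $r$ comes with $r$ coefficients that are distinct modulo $b$. By Lemma~\ref{lem:parseval}, they prevent a level set from approaching more than about a fraction $1/r$ of the points $j/b$. If the level set has measure $\mu$, it follows that $\|b\theta\|$ is typically at least of order $r\mu$ on it. Adding up over the coefficients, $\psi$ is on average at least of order $V\mu^2$ there, and this bounds $\mu$.

\begin{lemma}\label{lem:oneterm}
Let $b$ be a term of the list with rank $r$. For $t\ge1$ and $\eta>0$, put $B=\{\theta\in\Lambda_t:\|b\theta\|\le\eta\}$.
\begin{enumerate}
\item[(i)] If $\sqrt{t/r}+\eta\le\delta\le1/10$, then $|B|\le2\kappa(\delta)\eta/r$.
\item[(ii)] In all cases, $|B|\le800t\eta/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1<\dots<v_r=b$ be the $r$ smallest values in the list and put $\psi_0(\theta)=\sum_l\|v_l\theta\|^2$, so that $\psi_0\le\psi$. Each $\theta\in B$ has the form $j/b+u$ with $|u|\le\eta/b$. As $\psi_0(u)\le r\eta^2$, the inequality \eqref{eq:triangle} for $\psi_0$ gives
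\[\sqrt{\psi_0(j/b)}\le\sqrt t+\eta\sqrt r.\]
Under the hypothesis of (i), Lemma~\ref{lem:parseval} leaves at most $\kappa(\delta)b/r$ choices for $j$ modulo $b$. Each accounts for measure at most $2\eta/b$, which proves (i).

For (ii), the trivial bound $|B|\le2\eta$ suffices if $r<400t$. Suppose that $r\ge400t$. If $\eta\le1/20$ we apply (i) with $\delta=1/10$. If $\eta>1/20$, then Lemma~\ref{lem:parseval} gives $|B|\le|\Lambda_t|\le2/r\le40\eta/r$.
\end{proof}

\begin{lemma}\label{lem:level}
For $t\ge1$ we have $|\Lambda_t|\le Ct^{3/2}/\sqrt V$. Consequently, $\int_\TT e^{-\psi}\le C/\sqrt V$.
\end{lemma}

\begin{proof}
Let $\mu=|\Lambda_t|>0$. By Lemma~\ref{lem:oneterm}(ii), for each $i$ we have $\|b_i\theta\|>r_i\mu/(1600t)$ on a subset of $\Lambda_t$ of measure at least $\mu/2$. Therefore
\[t\mu\ge\int_{\Lambda_t}\psi\ge\frac\mu2\sum_{i=1}^n\Bigl(\frac{r_i\mu}{1600t}\Bigr)^2=\frac{V\mu^3}{2(1600t)^2}.\]
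This is the first claim. The second follows from $\int_\TT e^{-\psi}=\int_0^\infty e^{-t}|\Lambda_t|\dd t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranks}]
We first reduce to integer coefficients. Fix $x\in\mathbb R$. Consider the vectors $(b',x')\in\mathbb R^{n+1}$ such that $b'_i=b'_j$ whenever $b_i=b_j$, and $\sum_ie_ib'_i=x'$ whenever $e\in\{-1,1\}^n$ satisfies $\sum_ie_ib_i=x$. They form a subspace defined by rational equations, so its rational points are dense in it. A rational point close enough to $(b,x)$ has positive coefficients with the same ranks, and satisfies $\PP(\sum_i\epsilon_ib_i'=x')\ge\PP(S=x)$. Clearing denominators, we may assume that the $b_i$ are integers. The first bound now follows from \eqref{eq:fourier} and Lemma~\ref{lem:level}.

For the second bound, fix $t\ge1$ and $0<\delta\le1/10$, and put $\kappa=\kappa(\delta)$ and $R=4t/\delta^2$. Let $A\subseteq\Lambda_t$ be any set of measure $\mu>0$, and put $\eta_i=r_i\mu/(2\kappa)$. Every rank up to $r_i$ occurs in the list, so $r_i\le(3V)^{1/3}$. By Lemma~\ref{lem:level} we have $\eta_i\le Ct^{3/2}V^{-1/6}$, which is at most $\delta/2$ once $V$ is large. If $r_i\ge R$, then Lemma~\ref{lem:oneterm}(i) applies for all $\eta\le\eta_i$, and so
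\begin{align*}
\int_A\|b_i\theta\|^2\dd\theta&=\int_0^\infty2\eta\,\bigl|\{\theta\in A:\|b_i\theta\|>\eta\}\bigr|\dd\eta\\
&\ge\int_0^{\eta_i}2\eta\mu\Bigl(1-\frac\eta{\eta_i}\Bigr)\dd\eta=\frac{r_i^2\mu^3}{12\kappa^2}.
\end{align*}
Put $W=(V-nR^2)/\kappa^2$, which is positive once $V/n$ is large. Summing over $i$ gives $\int_A\psi\ge W\mu^3/12$. As $A$ was arbitrary, the non-decreasing rearrangement $\psi^*:[0,|\Lambda_t|]\to[0,t]$ of the restriction of $\psi$ to $\Lambda_t$ satisfies
\begin{equation}\label{eq:major}
\int_0^\mu\bigl(\psi^*(u)-Wu^2/4\bigr)\dd u\ge0\qquad(0\le\mu\le|\Lambda_t|).
\end{equation}

We finish with the usual majorisation argument. The function $F(y)=e^{-\pi^2y/2}$ is convex, so
\[F(Wu^2/4)-F(\psi^*(u))\ge-F'(\psi^*(u))\bigl(\psi^*(u)-Wu^2/4\bigr).\]
The factor $-F'(\psi^*(u))$ is positive and non-increasing in $u$, so it is a positive mixture of indicator functions of initial intervals. By \eqref{eq:major}, the right-hand side has non-negative integral. Hence
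\[\int_{\Lambda_t}F(\psi)\le\int_0^\infty e^{-\pi^2Wu^2/8}\dd u=\sqrt{\frac2{\pi W}}.\]
Outside $\Lambda_t$ we have $F(\psi)\le e^{-t}e^{-\psi}$. By \eqref{eq:fourier} and Lemma~\ref{lem:level},
\[\limsup_{V/n\to\infty}\sqrt V\,Q(S)\le\kappa(\delta)\sqrt{2/\pi}+Ce^{-t}.\]
Letting $\delta\to0$ and $t\to\infty$ proves the second bound.

Lastly, suppose that $b_i=r_i$ for all $i$. Then $S$ is an integer of fixed parity with variance $V$, and Chebyshev's inequality gives $Q(S)\ge c/\sqrt V$. Since $\max_ir_i\le(3V)^{1/3}$, the variable $S/\sqrt V$ is asymptotically standard normal as $V\to\infty$. The interval $[-\delta\sqrt V,\delta\sqrt V]$ contains at most $\delta\sqrt V+1$ possible values of $S$. Letting $V\to\infty$ and then $\delta\to0$ gives $\liminf\sqrt V\,Q(S)\ge\sqrt{2/\pi}$.
\end{proof}

\section{Rademacher sums and common divisors}\label{sec:divisors}

Theorem~\ref{thm:ranks} uses only the order of the step sizes. To use their actual values, we show that up to a small error the Fourier transform is carried by short intervals around the multiples of $1/h$, where $h$ divides almost all of the values. Applying a sumset inequality to level sets is again an idea of Hal\'asz \cite{H}; see \cite{CDFL} for another use of Kneser's theorem for anti-concentration with composite moduli.

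Suppose that the list has $k$ distinct values and that the largest of them, $s$, occurs $L$ times. The error that we allow is
\[\Delta=L^{-1/2}k^{-9/8}.\]
After an application of Lemma~\ref{lem:hit} it becomes $k^{-9/8}$, which is summable.

\begin{lemma}\label{lem:structure}
There is a positive integer $h$, dividing all but at most $k^{7/8}/10$ of the $k$ distinct values, such that
\[\int_{\TT\setminus\mathcal M}e^{-4\psi}\le C\Delta,\qquad\text{where }\mathcal M=\bigcup_{j=0}^{h-1}\Bigl[\frac jh-\frac1{4s},\frac jh+\frac1{4s}\Bigr].\]
\end{lemma}

\begin{proof}
We have $\int_\TT e^{-\psi}\le\int_\TT e^{-L\|s\theta\|^2}\dd\theta\le\sqrt{\pi/L}$, so we can take $h=1$ if $k$ is bounded. Lemma~\ref{lem:level} gives $\int_\TT e^{-\psi}\le Ck^{-3/2}$, so we can also take $h=1$ if $L\le k^{3/4}$. Assume from now on that $k$ is large and $L>k^{3/4}$.

Put $t=\log k$ and $\eta=\sqrt{t/L}\le1/4$. The integral of $e^{-4\psi}$ outside $\Lambda_t$ is at most $e^{-3t}\sqrt{\pi/L}\le C\Delta$. It is therefore enough to find a suitable $h$ for which either $\Lambda_t\subseteq\mathcal M$ or $|\Lambda_t|\le C\Delta$.

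Let $v_1<\dots<v_k=s$ be the values, put $\psi_0(\theta)=\sum_l\|v_l\theta\|^2$, and define
\[A=\bigl\{\alpha\in s^{-1}\ZZ/\ZZ:\sqrt{\psi_0(\alpha)}\le2\sqrt t\,k^{1/8}\bigr\}.\]
If $\theta\in\Lambda_t$ then $\|s\theta\|\le\eta$, so $\theta$ is within $\eta/s$ of some $\alpha\in s^{-1}\ZZ/\ZZ$. By \eqref{eq:triangle} we have $\sqrt{\psi_0(\alpha)}\le\sqrt t+\eta\sqrt k$, and hence $\alpha\in A$. Thus $\Lambda_t$ lies in the $(\eta/s)$-neighbourhood of $A$.

Let $\ell=\lceil k^{1/4}\rceil$. By \eqref{eq:triangle}, we have $\psi_0\le16tk^{3/4}\le k/100$ on $\ell A$, so Lemma~\ref{lem:parseval} gives $\#(\ell A)\le2s/k$. Let $H$ be the stabiliser of $\ell A$ and let $h=\#H$, so that $H=h^{-1}\ZZ/\ZZ$. Since $0\in\ell A$, we have $H\subseteq\ell A$. The number of values not divisible by $h$ is therefore
\[\frac1h\sum_{\alpha\in H}\sum_{l=1}^k(1-\cos2\pi v_l\alpha)\le2\pi^2\cdot16tk^{3/4}\le\frac{k^{7/8}}{10}.\]

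If $A\subseteq H$, then $\Lambda_t\subseteq\mathcal M$. Otherwise, as $0\in A$, the set $A+H$ contains at least two cosets of $H$. Theorem~\ref{thm:kneser} then gives $\#(\ell A)\ge\ell\,\#A/2$, so $\#A\le4sk^{-5/4}$ and
\[|\Lambda_t|\le\frac{2\eta}s\,\#A\le8\sqrt{\log k}\;L^{-1/2}k^{-5/4}\le C\Delta.\qedhere\]
\end{proof}

The integer $h$ has at least $9k/10$ distinct multiples in $[1,s]$, so
\begin{equation}\label{eq:hsmall}
h\le\min(s,2s/k).
\end{equation}
We now derive three estimates from Lemma~\ref{lem:structure}. The second is useful when $h$ is large, because it uses the small step sizes to spread the sum over residue classes modulo $h$.

\begin{proposition}\label{prop:point}
Let $h$ be given by Lemma~\ref{lem:structure}.
\begin{enumerate}
\item[(i)] We have $Q(S)\le C(h/\sigma+\Delta)$.
\item[(ii)] Take any non-empty sublist, and let $\tilde s$ and $\tilde\psi$ be its analogues of $s$ and $\psi$. Then
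\[Q(S)\le C\Bigl(\frac{\tilde s}\sigma+\frac h\sigma\int_\TT e^{-\tilde\psi}+\Delta\Bigr).\]
\item[(iii)] For every $G\ge1$ there are an integer $R$ and a constant $C_G$, depending only on $G$, such that if $h\le G$ then
\[\PP(|S|\le R)\ge\frac1{8\sigma}-C_G\Delta.\]
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from \eqref{eq:fourier} and Lemma~\ref{lem:structure} by applying Lemma~\ref{lem:arc} to each of the $h$ intervals of $\mathcal M$.

For (ii), put $g=e^{-3\tilde\psi}$ and let $\theta_j$ maximise $g$ on the $j$th interval of $\mathcal M$. As $\tilde\psi\le\psi$, Lemma~\ref{lem:arc} gives
\[\int_{\mathcal M}e^{-4\psi}\le\frac2\sigma\sum_jg(\theta_j).\]
We bound the sum as in Gallagher's proof of the large sieve \cite{Ga}. Since $h\le s$, the intervals $J_j=[\theta_j,\theta_j+1/(2h))$ are disjoint in $\TT$. The function $g$ is Lipschitz, so $g(\theta_j)\le2h\int_{J_j}g+\int_{J_j}|g'|$. Hence
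\[\sum_jg(\theta_j)\le2h\int_\TT e^{-\tilde\psi}+\int_\TT|g'|.\]
Let $\tilde\sigma^2$ be the sum of the squares of the sublist. By Cauchy--Schwarz, $|\tilde\psi'|\le2\tilde\sigma\tilde\psi^{1/2}$ almost everywhere, and so $|g'|\le6\tilde\sigma e^{-\tilde\psi}$. Cutting $\TT$ into $2\tilde s$ equal intervals and applying Lemma~\ref{lem:arc} to the sublist, we get $\int_\TT|g'|\le24\tilde s$. This proves (ii).

For (iii), put $\delta=1/(2G)$ and consider the Fej\'er kernel
\[\Phi(x)=\Bigl(\frac{\sin(\pi\delta x/2)}{\pi\delta x/2}\Bigr)^2,\qquad\text{for which}\qquad\EE\Phi(S)=\frac1\delta\int_{-\delta}^\delta\Bigl(1-\frac{|\theta|}\delta\Bigr)\varphi(\theta)\dd\theta.\]
Since $1/h-1/(4s)>\delta$, the only interval of $\mathcal M$ that meets $[-\delta,\delta]$ is the one centred at $0$, and $\varphi\ge0$ there. For $|\theta|\le1/(4G\sigma)$ we have $1-|\theta|/\delta\ge1/2$ and $\varphi(\theta)\ge1-\pi^2\sigma^2\theta^2/2\ge1/2$. Using Lemma~\ref{lem:structure} outside $\mathcal M$, we obtain
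\[\EE\Phi(S)\ge\frac1{4\sigma}-CG\Delta.\]
On the other hand, $\Phi(x)\le\min(1,2G^2/x^2)$, so (i) gives
\[\EE\Phi(S)\le\PP(|S|\le R)+\frac{CG^2}R\Bigl(\frac G\sigma+\Delta\Bigr).\]
Now take $R$ to be an integer larger than a suitable multiple of $G^3$.
\end{proof}

\section{Recurrence and transience for step sizes without large common divisors}\label{sec:criterion}

From here on $(a_n)$ is a staircase. Let $E_k(x)$ be the event that $X_n=x$ for some $n$ with $N_{k-1}<n\le N_k$, and put
\[w_k=\sqrt{L_k}/\sigma_k,\qquad\text{so that}\qquad w_k\le1/s_k\le1/k.\]
By the Borel--Cantelli lemma, the walk is transient if $\sum_k\PP(E_k(x))<\infty$ for every $x\in\ZZ$. We recall the statement to be proved.

\criterion*

We will show that the walk comes close to the origin during block $k$ with probability of order $w_k$, up to a summable error. As in the proof of \cite[Theorem 2]{BCJ}, recurrence then comes from the Kochen--Stone theorem.

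For $0\le j<k$, let $h_{j,k}$ be the largest integer that divides all but at most $(k-j)^{7/8}/10$ of $s_{j+1},\dots,s_k$. Note that $h_{j,k}\le s_k$. The arithmetic hypothesis is used only through the following lemma.

\begin{lemma}\label{lem:arith}
If (a) or (b) holds, then there is a constant $G$ such that $h_{j,k}\le G$ whenever $k\ge2j$, and
\[\sum_{j<k<2j}\frac{h_{j,k}}{s_k}\le G\qquad\text{for all }j\ge1.\]
\end{lemma}

\begin{proof}
Assume (a). An integer larger than all the greatest common divisors in (a) fails to divide at least $\lfloor(k-j)/(m+1)\rfloor$ of $s_{j+1},\dots,s_k$. Hence there is an $r_0$ such that $h_{j,k}\le C$ whenever $k-j\ge r_0$. This covers all but finitely many pairs with $k\ge2j$. The sum is at most $r_0+C\sum_{j<k<2j}1/k\le r_0+C$.

Now assume (b). If $k\ge2j$, then $h_{j,k}$ has at least $9k/20$ distinct multiples in $[1,s_k]$, so it is bounded. In the sum, the terms with $k-j<8$ contribute at most $7$. Suppose that $r=k-j$ lies in $[2^i,2^{i+1})$ with $i\ge3$. There are at least $r/2$ values $s_l$ with $j+2^{i-1}<l\le k$, and at least $2r/5$ of them are multiples of $h_{j,k}$. As $2r/5-1\ge2^i/4$, we get
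\[h_{j,k}\le4\cdot2^{-i}\bigl(s_{j+2^{i+1}}-s_{j+2^{i-1}}\bigr).\]
Summing over $r$, and then over the $i$ with $2^i<j$, gives a telescoping sum that is at most $8s_{3j}\le Cj$. Since $s_k\ge j$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\mathcal F_j$ be the $\sigma$-algebra generated by the signs in the first $j$ blocks, and put $\sigma_0=0$. Apply Lemma~\ref{lem:hit} and Proposition~\ref{prop:point}(i) to the list of step sizes in blocks $j+1,\dots,k$. For $0\le j<k$ and $x\in\ZZ$ this gives
\begin{equation}\label{eq:conditional}
\PP(E_k(x)\mid\mathcal F_j)\le C\biggl(\frac{h_{j,k}\sqrt{L_k}}{\sqrt{\sigma_k^2-\sigma_j^2}}+(k-j)^{-9/8}\biggr).
\end{equation}
Taking $j=0$ and using Lemma~\ref{lem:arith}, we get $\PP(E_k(x))\le C(w_k+k^{-9/8})$. So the walk is transient if $\sum_kw_k<\infty$. For the rest of the proof, assume that $\sum_kw_k=\infty$.

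\paragraph*{The first moment.}
Take $G$ from Lemma~\ref{lem:arith} and then $R$ from Proposition~\ref{prop:point}(iii), and let $E_k=\bigcup_{|x|\le R}E_k(x)$. There are at least $L_k/2$ times $n$ with $N_{k-1}+L_k/2\le n\le N_k$. For each of them, the list $(a_1,\dots,a_n)$ has values $s_1,\dots,s_k$, the largest occurs at least $L_k/2$ times, and the integer given by Lemma~\ref{lem:structure} is at most $h_{0,k}\le G$. Hence
\[\PP(|X_n|\le R)\ge\frac1{8\sigma_k}-CL_k^{-1/2}k^{-9/8}.\]
The lower bound in Lemma~\ref{lem:hit} now yields
\begin{equation}\label{eq:first}
\PP(E_k)\ge\frac1{2R+1}\sum_{|x|\le R}\PP(E_k(x))\ge cw_k-Ck^{-9/8}.
\end{equation}

\paragraph*{Discarding some blocks.}
Visits may cluster when the variance hardly grows over many blocks. We show that such blocks contribute little to the series. Call $j$ \emph{slow} if $\sigma_{2j}<2\sigma_j$. If $j$ is slow, then Cauchy--Schwarz gives
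\[\sum_{k=j}^{2j}w_k\le\Bigl(\sum_{k=j}^{2j}\frac1{s_k^2}\Bigr)^{1/2}\Bigl(\sum_{k=j}^{2j}\frac{L_ks_k^2}{\sigma_j^2}\Bigr)^{1/2}\le\sqrt{\frac2j}\cdot\frac{\sigma_{2j}}{\sigma_j}\le\frac C{\sqrt j}.\]
Applying this to the least slow index in each interval $[2^i,2^{i+1})$ that contains one, we see that the sum of $w_k$ over all slow $k$ is finite.

Let $\mathcal G$ be the set of indices $k\ge k_0$ that are not slow and satisfy $w_k\ge k^{-17/16}$. Then $\sum_{k\in\mathcal G}w_k=\infty$. If $k_0$ is large enough, \eqref{eq:first} gives $\PP(E_k)\ge cw_k$ for all $k\in\mathcal G$. In particular,
\[P_n:=\sum_{k\in\mathcal G,\,k\le n}\PP(E_k)\to\infty.\]

\paragraph*{The second moment.}
Let $j<k$ both lie in $\mathcal G$. If $k\ge2j$, then $\sigma_k^2-\sigma_j^2\ge\frac34\sigma_k^2$ and $h_{j,k}\le G$, so the first term in the bracket in \eqref{eq:conditional} is at most $Cw_k\le C\PP(E_k)$. If $k<2j$, we use $\sigma_k^2-\sigma_j^2\ge L_ks_k^2$ to bound that term by $h_{j,k}/s_k$. Since $E_j\in\mathcal F_j$, Lemma~\ref{lem:arith} gives
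\[\sum_{k\in\mathcal G,\,j<k\le n}\PP(E_j\cap E_k)\le C\PP(E_j)(1+P_n).\]
The sum of $\PP(E_j\cap E_k)$ over all $j,k\in\mathcal G\cap[1,n]$ is therefore at most $C(P_n+P_n^2)$. By Theorem~\ref{thm:KS}, with positive probability $|X_n|\le R$ infinitely often. The zero--one law shows that the walk is weakly recurrent.
\end{proof}

Both corollaries now follow quickly.

\loglog*

\begin{proof}
After changing finitely many terms we may assume that $(a_n)$ is a staircase. Let $g(y)=y(\log y)^\alpha(\log\log y)^\beta$, and put $y_v=g^{-1}(v)$ for large integers $v$. By the mean value theorem,
\[d_v:=y_{v+1}-y_v\sim(\log v)^{-\alpha}(\log\log v)^{-\beta}.\]
The value $v$ occurs $e^{y_{v+1}}-e^{y_v}+O(1)\sim d_ve^{y_v}$ times. This tends to infinity, so every large integer occurs and (b) holds. As $(a_n)$ is slowly varying, the variance at the end of this block is asymptotic to $v^2e^{y_v}$. The corresponding term of the series in Theorem~\ref{thm:criterion} is thus asymptotic to
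\[\frac{\sqrt{d_v}}v\sim\frac1{v(\log v)^{\alpha/2}(\log\log v)^{\beta/2}}.\qedhere\]
\end{proof}

\lengths*

\begin{proof}
By Lemma~\ref{lem:hit} and Theorem~\ref{thm:ranks}, every staircase satisfies
\begin{equation}\label{eq:rankhit}
\PP(E_k(x))\le C\sqrt{L_k/V_k}.
\end{equation}
So (i) implies (ii). Clearly (ii) implies (iii), and (iii) implies (i) by Theorem~\ref{thm:criterion}.
\end{proof}

\begin{remark}\label{rem:fail}
Neither implication in Theorem~\ref{thm:criterion} holds for all staircases. Theorem~\ref{thm:fast} with $f(n)=n^2$ gives a weakly recurrent walk with $\sum_kw_k\le\sum_n1/a_n<\infty$.

For the other direction, choose values with $\sum_k1/s_k=\infty$ such that each power of $3$ divides all but finitely many of them, and let $L_k=2^k$. Then $w_k\ge1/(2s_k)$, so the series diverges. However, $X_n$ converges in the $3$-adic integers, and any integer visited infinitely often must equal the limit. The limit has no atoms, because $r$ steps with distinct $3$-adic valuations have $2^r$ distinct signed sums, and $r$ can be arbitrarily large. Hence this walk is transient.
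\end{remark}

\section{Transience under a growth condition}\label{sec:growth}

We now allow the values to have arbitrarily large common divisors. For $M\ge1$ put
\[q_M=\int_\TT\exp\Bigl(-\sum_{i=1}^M\|a_i\theta\|^2\Bigr)\dd\theta,\]
which is non-increasing in $M$. Apply Lemma~\ref{lem:hit} and Proposition~\ref{prop:point}(ii) to the first $N_k$ step sizes, with the first $M$ as the sublist. By \eqref{eq:hsmall} we have $hw_k\le2/k$, so every staircase satisfies
\begin{equation}\label{eq:mixedhit}
\PP(E_k(x))\le C\Bigl(a_Mw_k+\frac{q_M}k+k^{-9/8}\Bigr)\qquad(1\le M\le N_k).
\end{equation}

We will need this with $M$ as small as a multiple of $(\log k)^2$. The general bound $q_M\le C/\sqrt M$ then just fails to make the middle term summable. The next lemma supplies the missing decay. Let $u_1<u_2<\cdots$ be the values taken by $\lfloor\log_2a_n\rfloor$, let $n_p$ be the last $n$ at which the value $u_p$ is taken, and put $n_0=0$.

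\begin{lemma}\label{lem:lacunary}
For every $p\ge1$ we have $q_{n_p}\le Ce^{-cp}(n_p-n_{p-1})^{-1/2}$.
\end{lemma}

\begin{proof}
Put $D=n_p-n_{p-1}$ and $P=2^{u_p}$. Let $r=\lfloor(p-1)/2\rfloor$, and let $v_l=a_{n_{p-2l}}$ for $1\le l\le r$. These step sizes satisfy $v_l>2v_{l+1}$ and $\sum_lv_l\le P$. Put $g(\theta)=\exp(-\sum_l\|v_l\theta\|^2)$.

Cut $\TT$ into $P$ equal intervals $I$. Since $x\mapsto\|x\|^2$ is $1$-Lipschitz, $g$ varies by a factor of at most $e$ on each of them. If $a\ge P$, then $I$ is covered by at most $2a/P$ periods of $\|a\theta\|$, so $\int_Ie^{-D\|a\theta\|^2}\dd\theta\le2P^{-1}\sqrt{\pi/D}$. H\"older's inequality gives
\[\int_I\exp\Bigl(-\sum_{n_{p-1}<i\le n_p}\|a_i\theta\|^2\Bigr)\dd\theta\le\frac2P\sqrt{\frac\pi D}.\]
Multiplying by $\max_Ig$ and summing over $I$, we get $q_{n_p}\le2e\sqrt{\pi/D}\int_\TT g$.

With $\xi=1/(4\pi^2)$ we have $e^{-\|x\|^2}\le1-\|x\|^2/2\le1-\xi+\xi\cos2\pi x$. No non-empty signed sum of distinct $v_l$ vanishes, so
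\[\int_\TT g\le\int_\TT\prod_{l=1}^r(1-\xi+\xi\cos2\pi v_l\theta)\dd\theta=(1-\xi)^r.\qedhere\]
\end{proof}

We can now prove the growth criterion.

\growth*

The proof divides the blocks into two kinds. If the walk has already used many different step sizes, we apply \eqref{eq:rankhit}. If it has used few, we apply \eqref{eq:mixedhit} and use the hypothesis to control its first term.

\begin{proof}
We will twice use the fact that positive integers $z_1,\dots,z_r$ satisfy
\begin{equation}\label{eq:logsum}
\sum_{i=1}^r\frac{z_i}{z_1+\dots+z_i}\le1+\log(z_1+\dots+z_r).
\end{equation}
For $j\ge1$ define
\[\mathcal K_j=\{k:2^j\le\log N_k<2^{j+1}\},\qquad F_j=2^jj^{2+\eps},\qquad m_j=\lceil\lambda j^2/4\rceil.\]
Let $M_j$ be the least of the numbers $n_p$ that is at least $m_j$. Then $M_j$ is non-decreasing in $j$, and $a_{M_j}<2a_{m_j}$. For $k\in\mathcal K_j$ we have $\log\log N_k\ge j/2$ and hence $m(N_k)\ge m_j$. The hypothesis at $n=N_k$ therefore gives
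\begin{equation}\label{eq:large}
s_k\ge cF_ja_{M_j}\qquad(k\in\mathcal K_j,\ j\ge j_0),
\end{equation}
where $j_0$ is a large constant. Increasing $j_0$ if necessary, we may assume that $M_j\le N_k$ for these $j$ and $k$, and that $F_j\le4^j$ for $j\ge j_0$. Fix $x\in\ZZ$. It suffices to show that the sum of $\PP(E_k(x))$ over $j\ge j_0$ and $k\in\mathcal K_j$ is finite.

\paragraph*{Blocks with $k>F_j$.}
Since $V_k\le N_k^3$, Cauchy--Schwarz and \eqref{eq:logsum} give
\[\sum_{k\in\mathcal K_j,\,k>F_j}\sqrt{\frac{L_k}{V_k}}\le\Bigl(\sum_{k>F_j}\frac1{k^2}\Bigr)^{1/2}\Bigl(\sum_{k\in\mathcal K_j}\frac{k^2L_k}{V_k}\Bigr)^{1/2}\le C\sqrt{\frac{2^j}{F_j}}=\frac C{j^{1+\eps/2}}.\]
This is summable over $j$, so by \eqref{eq:rankhit} these blocks contribute a finite amount.

\paragraph*{Blocks with $k\le F_j$.}
We use \eqref{eq:mixedhit} with $M=M_j$. Its last term is summable. For its first term, \eqref{eq:large} shows that
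\[\sigma_k^2\ge(cF_ja_{M_j})^2\sum_{i\in\mathcal K_j,\,i\le k}L_i\qquad(k\in\mathcal K_j).\]
By \eqref{eq:logsum} we get $\sum_{k\in\mathcal K_j}(a_{M_j}w_k)^2\le C2^j/F_j^2$. There are at most $F_j$ indices $k\le F_j$, so Cauchy--Schwarz gives
\[\sum_{k\in\mathcal K_j,\,k\le F_j}a_{M_j}w_k\le C\sqrt{\frac{2^j}{F_j}}=\frac C{j^{1+\eps/2}},\]
which is again summable.

It remains to sum the terms $q_{M_j}/k$. If $4^i\le k<4^{i+1}$ with $i\ge1$, and $k\le F_j\le4^j$, then $j\ge i$ and so $q_{M_j}\le q_{M_i}$. Each $k$ lies in at most one set $\mathcal K_j$, so the total is at most $C+3\sum_{i\ge1}q_{M_i}$. Now $M_i=n_p$ exactly when $n_{p-1}<\lambda i^2/4\le n_p$, and this happens for at most $C(n_p-n_{p-1})^{1/2}$ values of $i$. By Lemma~\ref{lem:lacunary},
\[\sum_{i\ge1}q_{M_i}\le C\sum_{p\ge1}e^{-cp}<\infty.\qedhere\]
\end{proof}

\section{Recurrent staircases that grow arbitrarily quickly}\label{sec:fast}

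It remains to construct the examples.

\fast*

As in \cite[Theorems 3 and 4]{BCJ}, we write the increments of the walk as $dY+Z$, where $(Y,Z)$ is a two-dimensional walk that does not depend on the large integer $d$. We then look at the times when $Y=0$. The difficulty is to keep the step sizes both integral and non-decreasing. We let $Y$ have logarithmically growing steps, so that it has a fixed chance of returning to zero each time its step size doubles. The coordinate $Z$ stays still during each doubling and moves only between them.

\begin{lemma}\label{lem:plane}
There is a constant $c_0>0$ such that the following holds for all large odd $K$. There is a lexicographically non-decreasing list $(y_1,z_1),\dots,(y_T,z_T)$ of elements of $\{1,2,\dots\}\times\{0,1\}$, with $y_T\le4^{K+1}$ and $\log T\le4^{K+1}$, such that for every integer $z$ with $|z|\le K$, the walk
\[(Y_n,Z_n)=\sum_{i=1}^n\epsilon_i(y_i,z_i)\qquad(1\le n\le T)\]
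visits $(0,z)$ with probability at least $c_0$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
By increasing $f$, we may assume that it is unbounded and takes positive integer values. Start with $a_1=f(1)$ and extend the sequence in stages $i=1,2,\dots$.

Stage $i$ begins with a waiting period, in which we put $a_n=\max(a_{n-1},f(n))$. We end this period at a time $N\ge e^i$ with $a_N=f(N)$, large enough that Lemma~\ref{lem:plane} applies to the least odd integer
\[K\ge i+i\sqrt Nf(N).\]
Take the list given by the lemma, put $d=f(N+T)$, and complete the stage by setting
\[a_{N+l}=dy_l+z_l\qquad(1\le l\le T).\]
These terms are non-decreasing because $0\le z_l\le1\le d$, and they are all at least $f(N+T)\ge a_N$. The result is therefore a staircase with $a_n\ge f(n)$ for all $n$.

Fix $x\in\ZZ$. In stage $i$, Chebyshev's inequality gives $\PP(|X_N|>i\sqrt Nf(N))\le i^{-2}$. So almost surely $|x-X_N|\le K$ in all but finitely many stages. We have $X_{N+l}=X_N+dY_l+Z_l$, where $(Y,Z)$ is a copy of the walk in Lemma~\ref{lem:plane} that is independent of the first $N$ signs. Whenever $|x-X_N|\le K$, the conditional probability of visiting $x$ in the rest of the stage is thus at least $c_0$. By L\'evy's extension of the Borel--Cantelli lemma, $x$ is almost surely visited infinitely often.

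For the second statement, run the construction with $f(n)=\lceil(\log(n+1))^\beta\rceil$. Since $i\le\log N$, we have $K=O(\sqrt N(\log N)^{\beta+1})$. The bounds on $T$ and $y_T$ show that $d=e^{O(K)}$ and $a_{N+T}=e^{O(K)}$, with constants depending only on $\beta$. As $\gamma>1/2$, we get $a_{N+T}\le\exp(N^\gamma)$ in all but finitely many stages. In the next waiting period $a_n=\max(a_{N+T},f(n))$, so $a_n\le\exp(n^\gamma)$ for all large $n$.
\end{proof}

In the proof of the lemma we use the steps of size $b-1$ to reach a multiple of $b$, and then the steps of size $b$ to reach zero. This device is due to Bhattacharya and Volkov \cite{BV}.

\begin{proof}[Proof of Lemma~\ref{lem:plane}]
The list consists of $K$ rounds. With $B_j=2^{K+j}$, round $j$ consists of $K$ copies of $(B_j,1)$, followed by $4^b$ copies of $(b,0)$ for each $b=B_j+1,\dots,2B_j$ in turn. As $B_{j+1}=2B_j$, the list is lexicographically non-decreasing. We have $y_T=2^{2K+1}$ and $T\le2\cdot4^{y_T}$, which gives the stated bounds.

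Let $W_j$ be the value of $Z$ after the first $K$ steps of round $j$. It is a sum of $jK$ signs, and $Z$ keeps this value for the rest of the round. If $K/2\le j\le K$ and $j\equiv z\pmod2$, then $\PP(W_j=z)\ge c/K$ by \eqref{eq:srw}. The expected number of $j$ with $W_j=z$ is therefore at least $c$. Conditional on the first such $j$, their expected number is at most $1+\sum_{i=1}^K(iK)^{-1/2}\le3$. Hence with probability at least $c$ there is a $j$ with $W_j=z$.

Condition on all the signs $\epsilon_i$ with $z_i=1$, and suppose that $W_j=z$. The other signs remain independent and uniform. Put $B=B_j$. For $B<b\le2B$, let $U_b$ be the value of $Y$ after the last copy of $(b,0)$, and let $H_b$ be the event that $Y=0$ after some copy of $(b',0)$ with $B<b'\le b$. It suffices to show that the conditional probability $p=\PP(H_{2B})$ is bounded below by a positive absolute constant.

Let $b$ be odd with $B+3\le b\le2B$. The mean of $U_{b-2}$ has absolute value at most $K^2B\le b2^{b-2}$, and its variance is at most $\sum_{v\le b-2}v^24^v\le2b^24^{b-2}$. By Markov's inequality applied to $U_{b-2}^2$,
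\begin{equation}\label{eq:close}
\PP(|U_{b-2}|\le b2^b)\ge3/4.
\end{equation}

Condition further on the walk up to the last copy of $(b-2,0)$, and suppose that $|U_{b-2}|\le b2^b$. We have $U_{b-1}=U_{b-2}+(b-1)\Sigma$, where $\Sigma$ is a sum of $4^{b-1}$ fresh signs. As $b$ is odd, at least $\lfloor2^b/b\rfloor$ of the even integers in $[-2^b,2^b]$ are congruent to $U_{b-2}$ modulo $b$. By \eqref{eq:srw}, $\Sigma$ is one of them with probability at least $c/b$. In that case $U_{b-1}/b$ is an integer of absolute value at most $2^{b+1}$. For the next $4^b$ steps $Y/b$ is a simple random walk, and by the central limit theorem it reaches $0$ with probability at least $c$.

Combining this with \eqref{eq:close} and the bound $\PP(H_{b-2})\le p$, we obtain
\[\PP(H_b\setminus H_{b-2})\ge\frac cb\Bigl(\frac34-p\Bigr).\]
These events are disjoint as $b$ runs over the odd integers in $[B+3,2B]$, and the sum of $1/b$ over this range is at least $1/8$. So either $p\ge3/4$ or $p\ge\frac c8(\frac34-p)$. In both cases $p$ is bounded below, as required.
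\end{proof}

\begin{thebibliography}{99}

\bibitem{BCJ} S. Bhattacharya, E. Crane and T. Johnston. Recurrence, transience and anti-concentration of Rademacher random walks. arXiv:2510.24568, 2025.

\bibitem{BV} S. Bhattacharya and S. Volkov. Recurrence and transience of Rademacher series. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 20:33--51, 2023.

\bibitem{BV2} S. Bhattacharya and S. Volkov. Two-dimensional Rademacher walk. arXiv:2506.16259, 2025.

\bibitem{CDFL} S. Costa, S. Della Fiore, T. Feng and H. Liu. Kneserized anticoncentration and reverse absorption for Graham's rearrangement conjecture. arXiv:2608.10015, 2026.

\bibitem{E} P. Erd\H{o}s. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.}, 51:898--902, 1945.

\bibitem{Ga} P. X. Gallagher. The large sieve. \emph{Mathematika}, 14:14--20, 1967.

\bibitem{Gr} D. J. Grynkiewicz. \emph{Structural Additive Theory}. Springer, 2013.

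\bibitem{H} G. Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.}, 8:197--211, 1977.

\bibitem{HPZ} Z. Hunter, C. Pohoata and D. G. Zhu. A Hal\'asz-type theorem for permutation anticoncentration. arXiv:2601.06019, 2026.

\bibitem{KS} S. Kochen and C. Stone. A note on the Borel--Cantelli lemma. \emph{Illinois J. Math.}, 8:248--251, 1964.

\bibitem{N} H. H. Nguyen. A new approach to an old problem of Erd\H{o}s and Moser. \emph{J. Combin. Theory Ser. A}, 119:977--993, 2012.

\bibitem{SS} A. S\'ark\"ozy and E. Szemer\'edi. \"Uber ein Problem von Erd\H{o}s und Moser. \emph{Acta Arith.}, 11:205--208, 1965.

\bibitem{St} R. P. Stanley. Weyl groups, the hard Lefschetz theorem, and the Sperner property. \emph{SIAM J. Algebraic Discrete Methods}, 1:168--184, 1980.

\bibitem{V} S. Volkov. An easy proof of transience of one-dimensional Rademacher walk with power weights. arXiv:2611.31508, 2026.

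\end{thebibliography}
\end{document}
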